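\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\res}{\upharpoonright}
\newcommand{\sub}{\subseteq}
\newcommand{\at}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\title{Axiomatizing non-elementary consequences in\\ independence logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known partial axiomatizations of independence logic cover conclusions that define first-order properties of teams. We give an effective system of natural deduction that is complete, in the standard semantics and for arbitrary sets of premises, for a decidable and strictly more expressive class of conclusions. Over the natural numbers this class is as expressive as all of independence logic. We also prove that any such result requires uncountable countermodels, and that there is no best system: no sound effective system covers all axiomatizable conclusions, even up to logical equivalence.
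\end{abstract}

\section{Introduction}

Independence logic \cite{GV} is obtained from first-order logic by adding atoms
$$t_1\bot_{t_3}t_2,$$
which say that, once the value of $t_3$ is known, the value of $t_1$ carries no information about that of $t_2$. As in dependence logic \cite{Va}, formulas are evaluated in sets of assignments, called teams. They define exactly the existential second-order (ESO) properties of nonempty teams \cite{Ga}, and so the consequence relation $T\models\phi$ has no effective axiomatization.

One response is to restrict the conclusion $\phi$. Following Kontinen and V\"a\"an\"anen \cite{KV}, Hannula \cite{Ha} gave a system that is complete when $T$ is a set of sentences and $\phi$ is a first-order sentence. Kontinen \cite{Ko} treated open formulas of dependence logic. Yang \cite{Ya} extended Hannula's theorem to the \emph{negatable} conclusions, and showed that these are the formulas whose ESO translation is equivalent to a first-order sentence. Her system is not effective. This cannot be avoided, because every valid sentence is negatable, so an effective system can cover the negatable formulas only up to equivalence. Kontinen and Yang \cite{KY} gave an effective syntax and a complete system for the first-order properties of teams. To our knowledge, no earlier partial axiomatization goes beyond these properties.

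In this paper we go beyond them. We define a decidable class of formulas, called \emph{amenable}, in which an existential quantifier may choose any team whose pieces are uniformly definable. Our results, all proved in ZFC, are the following.
\begin{enumerate}
\item There is an effective system of natural deduction such that $T\vdash\phi\Leftrightarrow T\models\phi$ for every amenable $\phi$ and every set $T$ of formulas. The vocabulary and the set of free variables may be of any size (Theorem \ref{main}).
\item Every negatable formula is equivalent to an amenable one, but not conversely. Over $(\N,+,\times,<)$, \emph{every} formula is equivalent to an amenable one (Proposition \ref{power}).
\item If all failures of entailments $\psi\models\phi$ show up in countable models, then $\phi$ is an axiomatizable conclusion only if it is negatable (Theorem \ref{countable}). So the method of countable models used in \cite{KV,Ha} cannot pass Yang's class.
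\item One would like to have a single system that covers, up to equivalence, every conclusion that can be axiomatized at all. There is no such system (Theorem \ref{nobest}).
\end{enumerate}

The proof draws on two earlier lines of work. Galliani \cite{Ga2} axiomatized independence logic with respect to general models in the style of Henkin, and our rules for the connectives are adapted from his. Shelah \cite{Sh} constructed models in which all branches of definable trees are definable, and used them to obtain a compact extension of first-order logic; see also Mekler and Shelah \cite{MS}. We apply his theorem to a saturated model together with its finite sets, and thereby turn a general countermodel into a standard one. Like the derivations in \cite{Ko}, and unlike those in \cite{Ha,Ya}, our derivations use auxiliary non-logical symbols.

Section \ref{pre} introduces the amenable formulas. The rules are listed in Section \ref{rules} and shown to be sound in Section \ref{sound}. Completeness is proved in Sections \ref{complete} and \ref{back}, and the two limitative results in Section \ref{limits}. We close with examples and questions.

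\section{Preliminaries}\label{pre}

A letter may denote a tuple of variables, terms or elements, and juxtaposition denotes concatenation. First-order formulas are in negation normal form, and $\neg\alpha$, $\alpha\to\beta$ and $\alpha\leftrightarrow\beta$ are the usual abbreviations. ``Definable'' means first-order definable with parameters. Claims of effectiveness refer to a recursive language with infinitely many symbols of each arity.

Formulas of independence logic $\I$ are built from first-order literals and atoms $t_1\bot_{t_3}t_2$ by $\wedge$, $\vee$, $\exists$ and $\forall$. A team $X$ of a model $M$ is a set of assignments with a common, possibly infinite, domain $\Dom(X)$. We write $X(t)=\{s(t)\mid s\in X\}$. An \emph{$x$-variant} of $X$ is a team with domain $\Dom(X)\cup\{x\}$ that has the same restriction to $\Dom(X)\setminus\{x\}$ as $X$. The largest $x$-variant is denoted by $X(M/x)$. We use the lax semantics, as in \cite{Ha}.

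\begin{dfn}\label{sem}
For $\Fr(\phi)\sub\Dom(X)$, the relation $M\models_X\phi$ is defined as follows.
\begin{enumerate}
\item A literal holds in $X$ iff every $s\in X$ satisfies it.
\item $t_1\bot_{t_3}t_2$ holds in $X$ iff for all $s,s'\in X$ with $s(t_3)=s'(t_3)$ there is $s''\in X$ with $s''(t_1t_3)=s(t_1t_3)$ and $s''(t_2)=s'(t_2)$.
\item $\psi\wedge\theta$ holds in $X$ iff both conjuncts do.
\item $\psi\vee\theta$ holds in $X$ iff $X=Y\cup Z$ for teams $Y$ satisfying $\psi$ and $Z$ satisfying $\theta$.
\item $\exists x\psi$ holds in $X$ iff $\psi$ holds in some $x$-variant of $X$.
\item $\forall x\psi$ holds in $X$ iff $\psi$ holds in $X(M/x)$.
\end{enumerate}
We write $T\models\phi$ if $\phi$ holds in every model and team satisfying all of $T$.
\end{dfn}

We identify teams with finite domain with relations. A \emph{general model} \cite{Ga2} is a pair $(M,\Y)$, where $\Y$ is a set of relations on $M$ containing every relation that is definable in $M$ from members of $\Y$. The least choice of $\Y$ is the set $\Def(M)$ of definable relations. For $X\in\Y$, we define $(M,\Y)\models_X\phi$ by requiring the teams in clauses 4 and 5 to be in $\Y$. Clearly this implies $M\models_X\phi$.

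Both semantics have the following standard properties \cite{Ga,Ga2}. The empty team satisfies every formula. Satisfaction of $\phi$ depends only on $X\res\Fr(\phi)$ (\emph{locality}). A first-order formula holds in $X$ iff every $s\in X$ satisfies it (\emph{flatness}).

We need two operations on formulas. For first-order $\alpha$, let
$$\alpha\hookrightarrow\phi:=\neg\alpha\vee(\alpha\wedge\phi).$$
By flatness, this holds in $X$ iff $\phi$ holds in the subteam of all assignments satisfying $\alpha$. If $y$ is a single variable not bound in $\phi$, let $\phi^y$ result from replacing each atom $t_1\bot_{t_3}t_2$ by $t_1\bot_{t_3y}t_2$. An immediate induction shows that $M\models_X\phi^y$ iff $\phi$ holds in every fibre $X_a=\{s\in X\mid s(y)=a\}$. This is the announcement operator of \cite{Ga3}.

\subsection{First-order properties of teams}

Inclusion and exclusion atoms abbreviate the following translations from \cite{Ga}, where $v,v'$ are new single variables and $z$ is a new tuple:
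\begin{align*}
t_1\sub t_2:={}&\forall v\forall v'\forall z\big((z\neq t_1\wedge z\neq t_2)\vee(v\neq v'\wedge z\neq t_2)\\
&\hspace{3.5cm}\vee((v=v'\vee z=t_2)\wedge z\bot vv')\big),\\
t_1\mid t_2:={}&\forall z\exists v\exists v'\big(v\bot_zv\wedge v'\bot_zv'\wedge((v=v'\wedge z\neq t_1)\vee(v\neq v'\wedge z\neq t_2))\big).
\end{align*}
They express $X(t_1)\sub X(t_2)$ and $X(t_1)\cap X(t_2)=\emptyset$. If $|M|\geq2$, they have the same meaning in general models, because the witnessing teams can be defined from $X$. For inclusion, give the first disjunct the assignments with $z\notin X(t_2)$, give the second the remaining ones that satisfy it, and give the third the rest. For exclusion, fix $a\neq b$, put $v=a$, and put $v'=b$ if $z\in X(t_1)$ and $v'=a$ otherwise.

Let $\sigma$ be a first-order sentence with an extra $k$-ary relation symbol $R$, where $k\geq1$, and let $x=(x_1,\ldots,x_k)$ be variables. Write $\sigma$ in prenex form $Qu\,\chi$, with $u$ disjoint from $x$. For the $j$th literal of $\chi$ that contains $R$, take a new tuple $v_j$ and do the following.
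\begin{itemize}
\item If the literal is $R(t)$, replace it by $v_j=t$ and let $\delta_j$ be $v_j\sub x$.
\item If it is $\neg R(t)$, replace it by $v_j=tt_1$, where $t_1$ is the first term of $t$, and let $\delta_j$ be $v_j\mid xx_1$.
\end{itemize}
Call the result $\chi'$. Let $\iota$ say that the model has one element, and let $\sigma^\top$ be $\sigma$ with every atom $R(t)$ replaced by $t_1=t_1$. We define
$$\at{\sigma}(x):=(\iota\wedge\sigma^\top)\vee\Big(\neg\iota\wedge Qu\,\exists v_1\ldots\exists v_m\big(\bigwedge_j\delta_j\wedge\chi'\big)\Big).$$

\begin{lem}\label{atoms}
If $(M,\Y)$ is a general model and $\emptyset\neq X\in\Y$, then
$$(M,\Y)\models_X\at\sigma(x)\ \Leftrightarrow\ M\models_X\at\sigma(x)\ \Leftrightarrow\ (M,X(x))\models\sigma.$$
\end{lem}
\begin{proof}
If $|M|=1$, all three conditions say that $\sigma^\top$ is true. So let $|M|\geq2$. Then the whole team must go to the second disjunct.

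Assume $M\models_X\at\sigma(x)$. The quantifiers do not change the relation $X(x)$. In the team reached after them, $\delta_j$ ensures that the $j$th new equation implies the literal it replaced, with $R$ read as $X(x)$. Hence $\chi$ holds there. So $X$ satisfies $Qu\,\chi$ in $(M,X(x))$, and $\sigma$ is true by flatness.

Assume $(M,X(x))\models\sigma$. By flatness we can pass the prefix $Qu$ inside $\Y$ and reach a team that satisfies $\chi$. Fix $b\in X(x)$, and fix $b'\in M^{k+1}$ whose first and last entries differ. Where the $j$th literal is true, give $v_j$ the value of $t$ or of $tt_1$, respectively. Elsewhere give it the value $b$ or $b'$, respectively. The resulting team is in $\Y$ and satisfies $\chi'$ and every $\delta_j$. Thus $(M,\Y)\models_X\at\sigma(x)$.
\end{proof}

\subsection{Amenable formulas}

A family $(B_p)$ of $k$-ary relations on $M$, indexed by all tuples $p$ of a fixed length, is a \emph{cover} if every finite subset of $M^k$ is included in some $B_p$. It is \emph{extendible} if every set $B_p\cup\{w\}$ is included in some $B_{p'}$. An extendible family is a cover.

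\begin{dfn}
Let $k\geq0$ and $l\geq1$. Let $R$ be $(k+l)$-ary, and let $S(x)$ abbreviate $\exists yR(xy)$, where $|x|=k$. Let $\alpha(w,q,c)$ and $\beta(w,p,c)$, with $|w|=k+l$, be first-order formulas that mention $R$ only through $S$. Write $A_q$ and $B_p$ for the relations in $w$ that they define, suppressing $c$. The first-order sentence
$$\exists c\,\big(\forall p\forall w\exists p'\,(B_p\cup\{w\}\sub B_{p'})\ \wedge\ \forall p\exists q\,(R\cap B_p=A_q\cap B_p)\big)$$
is an \emph{amenability condition} of type $(k,l)$.
\end{dfn}

Such a condition asks only that the pieces $R\cap B_p$ be definable. The relation $R$ itself need not be.

\begin{dfn}\label{amen}
The \emph{amenable} formulas of $\I$ are generated as follows.
\begin{enumerate}
\item First-order formulas, independence atoms and the formulas $\at\sigma(x)$ are amenable.
\item If $\phi$ and $\psi$ are amenable, so are $\phi\wedge\psi$, $\forall x\phi$, $\alpha\hookrightarrow\phi$ and $\phi^y$.
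\item Let $\phi$ be amenable, let $xy$ be a tuple of distinct variables containing $\Fr(\phi)$, and let $G$ be an amenability condition of type $(|x|,|y|)$. Then $\exists y(\at G(xy)\wedge\phi)$ is amenable.
\end{enumerate}
\end{dfn}

These clauses are syntactic and none of them shortens a formula, so the class is decidable.

We say that $M$ \emph{codes finite sets} if $|M|\geq 2$ and for each $k\geq1$ there is a formula $\varepsilon_k(w,p)$ whose instances define exactly the finite subsets of $M^k$. Examples are the expansions of $(\N,+,\times,<)$ and the hereditarily finite sets over any structure.

\begin{prop}\label{power}
\begin{enumerate}
\item Every negatable formula is equivalent to an amenable formula.
\item If $M$ codes finite sets, then for every $\phi\in\I$ there is an amenable $\phi^\circ$ such that $\phi^\circ\models\phi$ and the two formulas hold in the same teams of $M$.
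\item Some amenable formulas are not negatable.
\end{enumerate}
\end{prop}
\begin{proof}
Item 1 follows from Lemma \ref{atoms}. For item 2, use the amenability conditions $G$ in which $\alpha$ and $\beta$ are both $\varepsilon_{k+l}$. Every relation on $M$ satisfies them. Let $\circ$ fix literals and atoms and commute with $\wedge$ and $\forall$, and put
\begin{align*}
(\exists y\psi)^\circ&=\exists y(\at G(xy)\wedge\psi^\circ),\\
(\psi\vee\theta)^\circ&=\exists u\exists u'\big(\at G(xuu')\wedge((u=u'\hookrightarrow\psi^\circ)\wedge(u\neq u'\hookrightarrow\theta^\circ))\big).
\end{align*}
Here $x$ lists the free variables of the formula on the left, and $u,u'$ are new. Both claims follow by induction, using locality. Finally, over $(\N,+,\times,<)$ the amenable formulas thus define all $\Sigma^1_1$ properties of nonempty relations, while negatable formulas define only arithmetical ones. This gives item 3.
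\end{proof}

\section{A system of natural deduction}\label{rules}

Let $V$ be a finite set of variables, listed by $v$. Let $\gamma$ be a first-order formula and $A$ a formula of $\I$, both with free variables in $V$. The sentence
$$\gamma\rhd_VA:=\forall v(\gamma\hookrightarrow A)$$
of $\I$ says that $A$ holds in the team with domain $V$ defined by $\gamma$. If $R$ is a $|V|$-ary relation symbol, then $R\rhd A$ denotes $(\exists uR(v))\rhd_{\Fr(A)}A$, where $u$ lists $V\setminus\Fr(A)$.

In the rules below, $V'=V\cup\{y\}$ is listed by $v'$. A symbol is \emph{new} if it does not occur in any of the formulas $\alpha,\gamma,A,B,C,A_i$ of the rule, nor in an assumption that remains open.

\begin{dfn}\label{system}
\begin{enumerate}
\item First-order step: Infer a first-order sentence from first-order sentences by a derivation in classical natural deduction. That derivation is part of the step.

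\item Cases: Let $\alpha$ be a first-order sentence. If $C$ has been derived under the assumption $\alpha$, and also under $\neg\alpha$, infer $C$ and discharge both.

\item Skolemization: Let $\alpha(x,y)$ be first-order and $f$ a new function symbol, a constant if $x$ is empty. If $C$ has been derived under the assumption $\forall x(\exists y\alpha\to\alpha(f(x)/y))$, infer $C$ and discharge it.

\item Independence: Each of $\gamma\rhd_Vt_1\bot_{t_3}t_2$ and
\begin{multline*}
\forall v_0\forall v_1\big(\gamma(v_0)\wedge\gamma(v_1)\wedge t_3(v_0)=t_3(v_1)\to{}\\
\exists v_2(\gamma(v_2)\wedge(t_1t_3)(v_2)=(t_1t_3)(v_0)\wedge t_2(v_2)=t_2(v_1))\big)
\end{multline*}
may be inferred from the other. Here $v_0,v_1,v_2$ are fresh copies of $v$.

\item Conjunction:
$$\frac{\gamma\rhd_VA\qquad\gamma\rhd_VB}{\gamma\rhd_V(A\wedge B)}\qquad
\frac{\gamma\rhd_V(A\wedge B)}{\gamma\rhd_VA}\qquad
\frac{\gamma\rhd_V(A\wedge B)}{\gamma\rhd_VB}$$

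\item Universal quantifier: Each of $\gamma\rhd_V\forall yA$ and $(\exists y\gamma)\rhd_{V'}A$ may be inferred from the other.

\item Disjunction: The introduction rule is
$$\frac{\forall v(\gamma\leftrightarrow\gamma_1\vee\gamma_2)\qquad\gamma_1\rhd_VA\qquad\gamma_2\rhd_VB}{\gamma\rhd_V(A\vee B)}.$$
For elimination, let $\gamma_i$ be $P_i(v)$, with $P_1,P_2$ distinct and new. From $\gamma\rhd_V(A\vee B)$ and a derivation of $C$ under the three premises above, infer $C$ and discharge them.

\item Existential quantifier: The introduction rule is
$$\frac{\forall v'(\exists y\gamma\leftrightarrow\exists y\gamma')\qquad\gamma'\rhd_{V'}A}{\gamma\rhd_V\exists yA}.$$
For elimination, let $\gamma'$ be $P(v')$ with $P$ new. From $\gamma\rhd_V\exists yA$ and a derivation of $C$ under the two premises above, infer $C$ and discharge them.

\item Naming the team: Let $V$ contain the free variables of $A_1,\ldots,A_n,C$, and let $R$ be new. From $A_1,\ldots,A_n$ and a derivation of $R\rhd C$ whose open assumptions are among $R\rhd A_1,\ldots,R\rhd A_n$, infer $C$ and discharge these assumptions.
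\end{enumerate}
We write $T\vdash\phi$ if $\phi$ has a derivation whose open assumptions lie in $T$.
\end{dfn}

Derivations are finite and can be checked effectively. As with eigenvariables, new symbols are renamed when derivations are composed.

\section{The Soundness Theorem}\label{sound}

\begin{prop}\label{soundness}
If $T\vdash\phi$, then $T\models\phi$.
\end{prop}
\begin{proof}
We use induction on derivations. Let $M$ and $X$ satisfy the open assumptions. We may assume $X\neq\emptyset$, and then a sentence holds in $X$ iff it is true in $M$. This settles rules 1 and 2. Rules 4--6 and the introduction rules in 7 and 8 restate clauses of Definition \ref{sem} for the team defined by $\gamma$.

For rule 3, interpret $f$ as a Skolem function. For the elimination rules, interpret $P_1,P_2$ or $P$ as the teams given by Definition \ref{sem}. The discharged assumptions become true, while the open ones and $C$ are unaffected. So the induction hypothesis gives $C$.

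For rule 9, interpret $R$ as $X(v)$. By locality, $R\rhd A$ is then true iff $M\models_XA$, for each $A$ among $A_1,\ldots,A_n,C$.
\end{proof}

\section{The Completeness Theorem}\label{complete}

\subsection{The roadmap for the proof}

\begin{enumerate}
\item We replace each sentence $\gamma\rhd_VA$ by a first-order sentence in which relation symbols stand for the witnessing teams.
\item If $T\nvdash\phi$, we obtain a first-order theory in whose models $T$ holds, while $\phi$ has no \emph{definable} witnesses.
\item We take a saturated model of this theory and adjoin its definable relations and its finite sets. We then pass to an elementary extension in which every relation satisfying an amenability condition is one of the adjoined relations.
\item In that extension an amenable $\phi$ has no witnesses at all, so $T\not\models\phi$.
\end{enumerate}
This section contains the first two steps, and Section \ref{back} the other two.

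\subsection{From formulas to witnesses}

We define first-order sentences $W_V(\gamma,A)$ by recursion on $A$. For a literal we take $\gamma\rhd_VA$ itself, and for an independence atom the sentence displayed in rule 4. Further,
\begin{align*}
W_V(\gamma,A\wedge B)&=W_V(\gamma,A)\wedge W_V(\gamma,B),\\
W_V(\gamma,\forall yA)&=W_{V'}(\exists y\gamma,A),\\
W_V(\gamma,A\vee B)&=\forall v(\gamma\leftrightarrow P_1(v)\vee P_2(v))\wedge W_V(P_1(v),A)\wedge W_V(P_2(v),B),\\
W_V(\gamma,\exists yA)&=\forall v'(\exists y\gamma\leftrightarrow\exists yP(v'))\wedge W_{V'}(P(v'),A).
\end{align*}
Each occurrence of $\vee$ or $\exists$ receives its own fresh \emph{witness symbols}. An \emph{instance} of $W_V(\gamma,A)$ is a sentence obtained by substituting first-order formulas, without additional free variables, for the witness symbols.

\begin{lem}\label{wit}
\begin{enumerate}
\item The team defined by $\gamma$ satisfies $A$ in $(M,\Y)$ iff $W_V(\gamma,A)$ is true for some interpretation of the witness symbols in $\Y$.
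\item The sentence $\gamma\rhd_VA$ is derivable from each instance of $W_V(\gamma,A)$.
\item If $\Gamma,W_V(\gamma,A)\vdash C$ and the witness symbols do not occur in $\Gamma$ or $C$, then $\Gamma,\gamma\rhd_VA\vdash C$.
\end{enumerate}
\end{lem}
\begin{proof}
Each item is proved by induction on $A$, for all $\gamma$ and $V$. Item 1 unfolds the semantics. For item 2, separate the conjuncts by rule 1, apply the induction hypothesis, and use the appropriate rule among 4--8 to introduce the main operator.

For item 3, consider $A\vee B$. By rule 1 we may replace the assumption $W_V(\gamma,A\vee B)$ by its three conjuncts. Two uses of the induction hypothesis replace the last two by $P_1(v)\rhd_VA$ and $P_2(v)\rhd_VB$. Now disjunction elimination applies. The cases of $\exists$ and $\wedge$ are the same with rules 8 and 5. The cases of $\forall$ and of atoms use rules 6 and 4.
\end{proof}

\subsection{A general countermodel}

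Fix $T$ and $\phi$ with $T\nvdash\phi$, and let $\V$ be the set of their free variables. For each finite $V\sub\V$ take a fresh $|V|$-ary symbol $R_V$. We write $W(\psi)$ for $W_V(R_V(v),\psi)$ with $V=\Fr(\psi)$. Let $U$ be the first-order theory consisting of:
\begin{enumerate}
\item[(U1)] for finite $V_0\sub V_1\sub\V$, the sentence saying that $R_{V_0}$ is the projection of $R_{V_1}$;
\item[(U2)] the sentences $W(\psi)$ for $\psi\in T$, with disjoint sets of witness symbols;
\item[(U3)] Skolem axioms for all formulas, added in $\omega$ rounds, which results in a vocabulary $L$;
\item[(U4)] the negations of all instances of $W(\phi)$ in the vocabulary $L$.
\end{enumerate}

\begin{lem}\label{henkin}
The theory $U$ is consistent. If $M\models U$, then the team $R^M_{\Fr(\psi)}$ satisfies $\psi$ in $M$ for each $\psi\in T$, and the team $R^M_{\Fr(\phi)}$ does not satisfy $\phi$ in $(M,\Def(M))$.
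\end{lem}
\begin{proof}
Suppose that a finite part of $U$ is inconsistent. We may assume that it meets (U4). Choose a finite $V\sub\V$ including the index sets of all symbols $R_{V_0}$ in this part. Put $R=R_V$, and replace every $R_{V_0}$ by the corresponding projection of $R$. The sentences (U1) become valid, and Skolem axioms remain Skolem axioms.

By rule 1, a finite disjunction of instances of $W(\phi)$ is now derivable from finitely many Skolem axioms and sentences $W(\psi_1),\ldots,W(\psi_n)$. Rule 2 and Lemma \ref{wit}(2) give $R\rhd\phi$ from the same assumptions. Discharge the Skolem axioms by rule 3, starting from the latest round. Then Lemma \ref{wit}(3) yields
$$R\rhd\psi_1,\ldots,R\rhd\psi_n\vdash R\rhd\phi.$$
By rule 9, $T\vdash\phi$, a contradiction.

The claims about $M$ follow from Lemma \ref{wit}(1). For the second one, note that if some parameters give definable witnesses for $\phi$, then so do suitable closed Skolem terms, contrary to (U4).
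\end{proof}

\section{Back from general models}\label{back}

Let $\fA$ be a structure with unary predicates $E,F$ and a binary relation $\in$, such that $F$ consists of all finite subsets of $E$ and $\in$ is membership. In an elementary extension $\fB$ we identify each $a\in F^\fB$ with the set of its members. A set $R\sub E^\fB$ is a \emph{class} of $\fB$ if $R\cap a\in F^\fB$ for all $a\in F^\fB$. Every definable subset of $E^\fB$ is a class.

The next proposition is a form of Shelah's theorem on trees with no undefinable branches \cite{Sh}; compare \cite[Section 3.1]{MS}. We include a proof because we need it in this form, with no expansion of the vocabulary.

\begin{prop}\label{shelah}
The structure $\fA$ has an elementary extension all of whose classes are definable.
\end{prop}
\begin{proof}
Let $\lambda$ be an uncountable regular cardinal, at least the size of $\fA$ and of its vocabulary. Put $S=\{\delta<\lambda^+\mid\mathrm{cf}(\delta)=\lambda\}$. We build a continuous elementary chain $(\fA_\xi)_{\xi<\lambda^+}$ of structures of size at most $\lambda$, starting from $\fA$. Writing $F_\xi$ for $F^{\fA_\xi}$, we require:
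\begin{enumerate}
\item[(i)] There is $d_\xi\in F_{\xi+1}$ such that $a\sub d_\xi$ for all $a\in F_\xi$.
\item[(ii)] Let $\delta\in S$, $\delta\leq\xi$, and let $Z\sub E$ be definable in $\fA_\xi$. If the element $Z\cap a$ of $F_\xi$ lies in $F_\delta$ for every $a\in F_\delta$, then the set $Z\cap\fA_\delta$ is definable in $\fA_\delta$.
\end{enumerate}
Requirement (i) implies the following for $\delta\in S$:
\begin{equation}\label{dir}
\text{any fewer than $\lambda$ elements of $F_\delta$ have an upper bound in $F_\delta$.}
\end{equation}
Requirement (ii) is trivial for $\xi=\delta$ and is preserved at limits.

\emph{The successor step.} Add $\lambda$ new constants. A \emph{condition} is a set $\Delta$ of fewer than $\lambda$ formulas $\chi(z)$, which may contain new constants and parameters from $\fA_\xi$, such that the following theory is consistent:
$$\Delta^*=\text{the elementary diagram of }\fA_\xi\ \cup\ \{\chi(n)\mid\chi\in\Delta,\ n\text{ a tuple from }\fA_\xi\}.$$
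Start with $\{F(d_\xi),\ F(z)\to z\sub d_\xi\}$, where $d_\xi$ is a new constant. Extend this condition in $\lambda$ steps, adding finitely many formulas at each step and taking unions at limits. As in Henkin's construction, we decide every sentence and add a witness for every existential sentence. The result describes an elementary extension $\fA_{\xi+1}$ all of whose elements are named.

In addition, we devote one step to each $\delta\in S$ with $\delta\leq\xi$ and each formula defining a set $Z\sub E$. Let $\Delta$ be the current condition.

Suppose first that for some $a\in F_\delta$ we can add the formula $Z\cap a\neq z$. Then we do so. This makes $Z\cap a$ a new element, and (ii) holds vacuously for $Z$.

Otherwise, by compactness, for each $a\in F_\delta$ the theory $\Delta^*$ proves that $Z\cap a$ belongs to some finite set $K(a)\sub F_\xi$. Take $K(a)$ minimal. If $a\sub a'$, then $b\mapsto b\cap a$ maps $K(a')$ onto $K(a)$. By \eqref{dir}, applied to countably many elements, the numbers $|K(a)|$ are bounded. Choose $a_0$ with $|K(a_0)|$ maximal and $b_0\in K(a_0)$, and add $Z\cap a_0=b_0$ to $\Delta$. The map from $K(a\cup a_0)$ to $K(a_0)$ is a bijection. Hence for every $a\in F_\delta$ there is now $b(a)\in F_\xi$ such that $\Delta^*$ proves $Z\cap a=b(a)$.

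Let $\chi$ range over the finite conjunctions of members of $\Delta$, with repetitions allowed and variables renamed apart. Replacing the new constants by variables $u$, form the formula
$$\theta_\chi(a,b):=F(a)\wedge F(b)\wedge\exists z\forall u(\chi(z,u)\to Z_u\cap a=b)$$
over $\fA_\xi$. For $a,b\in F_\xi$, the theory $\Delta^*$ proves $Z\cap a=b$ iff $\fA_\xi\models\theta_\chi(a,b)$ for some $\chi$. There are fewer than $\lambda$ conjunctions $\chi$, and for each of them the set of $a$ with $\exists b\,\theta_\chi(a,b)$ is closed downwards. So one $\chi$ works for all $a\in F_\delta$: otherwise an upper bound of counterexamples, given by \eqref{dir}, would be served by no $\chi$.

Let $Z'$ be defined in $\fA_\xi$ by $\exists a\exists b(\theta_\chi(a,b)\wedge y\in b)$. Then $\Delta^*$ proves $y\in Z$ for each $y\in Z'$, and therefore $Z'\cap a=b(a)$ for all $a\in F_\delta$. Taking singletons for $a$, we see that $Z$ and $Z'$ agree on $\fA_\delta$. Moreover, if $Z$ satisfies the hypothesis of (ii) in $\fA_{\xi+1}$, then $Z'$ satisfies it in $\fA_\xi$. Thus (ii) for $Z$ follows from (ii) for $Z'$.

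\emph{The union.} Let $R$ be a class of $\fB=\bigcup_\xi\fA_\xi$. For a closed unbounded set of $\delta$, the set $F_\delta$ is closed under $a\mapsto R\cap a$. For such $\delta\in S$, apply (ii) to the set of members of $R\cap d_\delta$, at a stage containing this element. We find that $R\cap\fA_\delta$ is definable in $\fA_\delta$. The parameters lie in an earlier model of the chain. By Fodor's lemma, and since that model has size at most $\lambda$, one formula with the same parameters works for unboundedly many $\delta$. It defines $R$ in $\fB$.
\end{proof}

We return to the theory $U$. Put $\mu=|L|+|\V|+\aleph_0$ and $\kappa=(2^\mu)^+$, and let $M\models U$ be $\kappa$-saturated and strongly $\kappa$-homogeneous. Let $X_M$ consist of all $s:\V\to M$ such that $s\res V\in R_V^M$ for every finite $V$. By (U1) and saturation, $X_M\res V=R_V^M$. This way of handling arbitrarily many variables is from \cite{PQ}.

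From now on, $\fA$ is the disjoint union of the following sorts, each marked by a predicate:
\begin{itemize}
\item the model $M$;
\item for each $k$, the set $D_k$ of definable $k$-ary relations on $M$, with membership;
\item the team $X_M$, with the maps $s\mapsto s(x)$ for $x\in\V$;
\item the set $E$ of finite tuples from $M$, with the inclusion maps $M^k\to E$;
\item the set $F$ of finite subsets of $E$, with membership.
\end{itemize}
Functions are represented by their graphs. In general, $\fA$ defines more relations on $M$ than $M$ does. The next lemma shows that none of the new ones is definable piece by piece.

\begin{lem}\label{inv}
Let $(B_p)$ be a cover of $M^k$ that is uniformly definable in $M$. If $R\sub M^k$ is definable in $\fA$ and $R\cap B_p\in\Def(M)$ for all $p$, then $R\in\Def(M)$.
\end{lem}
\begin{proof}
Every automorphism of $M$ induces an automorphism of $\fA$. There is $C\sub M$ with $|C|\leq\mu$ such that all automorphisms fixing $C$ pointwise fix the parameters of $R$. By homogeneity, membership in $R$ depends only on the type over $C$.

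There are at most $2^\mu$ such types. Choose a realization of each. Since $(B_p)$ is a cover and $M$ is $\kappa$-saturated, one $B_p$ contains all the chosen tuples. Consider the set of types realized in $R\cap B_p$ and the set of types realized in $B_p\setminus R$. Both relations are definable, so by saturation both sets are closed in the Stone space over $C$. They also partition this space. Hence they are clopen, and $R$ is definable over $C$.
\end{proof}

\begin{lem}\label{glue}
Let $Y\in\Def(M)$, and let $y\in\Dom(Y)$ not be bound in $\theta$. If every fibre $Y_a$ satisfies $\theta$ in $(M,\Def(M))$, then $Y$ satisfies $\theta^y$ in $(M,\Def(M))$.
\end{lem}
\begin{proof}
For each $a$, some tuple of formulas defines witnesses for $\theta$ in $Y_a$ from suitable parameters. For a fixed tuple of formulas this is a first-order property of $a$, by Lemma \ref{wit}(1). By saturation, finitely many tuples suffice for all $a$. For each $a$ take the first one that works, and choose the parameters by Skolem functions. The witnesses are then definable uniformly in $a$, so their unions over $a$ are definable. As $y$ has the constant value $a$ in the witnesses for $Y_a$, these unions witness $\theta^y$ in $Y$.
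\end{proof}

\begin{prop}\label{counter}
Let $T\cup\{\phi\}\sub\I$ and $T\nvdash\phi$. Then there are a general model $(N,\Y)$ and a team $X$ of $N$ with the following properties.
\begin{enumerate}
\item $N\models_XT$. The team $X\res\Fr(\phi)$ is in $\Y$ and does not satisfy $\phi$ in $(N,\Y)$.
\item If all fibres $Y_a$ of a team $Y\in\Y$ satisfy $\theta$ in $(N,\Y)$, then $Y$ satisfies $\theta^y$ in $(N,\Y)$.
\item Let $(B_p)$ be either an extendible family that is uniformly definable from members of $\Y$, or a cover that is uniformly definable in $N$ without parameters. If $R\sub N^k$ and $R\cap B_p\in\Y$ for all $p$, then $R\in\Y$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\fB\succeq\fA$ be given by Proposition \ref{shelah}. Let $N$ be its first sort, $\Y$ the set of relations named by elements of the sorts $D_k^\fB$, and $X$ the team given by the third sort.

The closure conditions on a general model are expressed by first-order sentences about $\fA$. So are the equations $X_M\res V=R_V^M$, and so is satisfaction of any fixed formula in $(M,\Def(M))$. Hence $(N,\Y)$ is a general model, and items 1 and 2 follow from Lemmas \ref{henkin} and \ref{glue} by elementarity.

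For item 3, we first observe:
\begin{equation}\label{cov}
\text{for every $a\in F^\fB$, the $k$-tuples in $a$ all lie in one $B_p$.}
\end{equation}
Indeed, in $\fA$ extendibility implies this statement for all values of the parameters, and the implication transfers to $\fB$. A parameter-free formula that defines a cover in $N$ defines one in $M\preceq N$, and then the statement itself transfers.

Given $a$, choose $p$ by \eqref{cov}. Then $R\cap a=(R\cap B_p)\cap a\in F^\fB$. So $R$ is a class, and some formula $\rho(w,e)$ defines it in $\fB$. By Lemma \ref{inv}, $\fA$ satisfies the following first-order sentence: for all $e$ and all parameters of the family, if \eqref{cov} holds and each set $\rho(\cdot,e)\cap B_p$ is in $D_k$, then $\rho(\cdot,e)$ is in $D_k$. This sentence holds in $\fB$ too, so $R\in\Y$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $T$ be any set of formulas of independence logic, and let $\phi$ be amenable. Then
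$$T\vdash\phi\ \Leftrightarrow\ T\models\phi.$$
\end{thm}
\begin{proof}
One direction is Proposition \ref{soundness}. For the other, let $T\nvdash\phi$ and take $(N,\Y)$ and $X$ from Proposition \ref{counter}. By its item 1, it suffices to show that
$$N\models_Y\theta\ \Rightarrow\ (N,\Y)\models_Y\theta$$
for all amenable $\theta$ and all $Y\in\Y$. We use induction on Definition \ref{amen}, and may assume $Y\neq\emptyset$.

The base cases follow from flatness, the definition of the semantics and Lemma \ref{atoms}. The cases of $\wedge$, $\forall$ and $\hookrightarrow$ involve only teams definable from $Y$. For $\theta^y$, apply the induction hypothesis to the fibres and use item 2.

Finally, let $Y$ satisfy $\exists y(\at G(xy)\wedge\theta)$ in $N$. By locality, we may assume that $x$ lists $\Dom(Y)$. Let $Z$ be the witnessing team, with domain $xy$. The relation $R=Z(xy)$ satisfies $G$, and its projection $S=Y(x)$ is in $\Y$. So $G$ provides an extendible family, definable from $S$, such that every $R\cap B_p$ is in $\Y$. By item 3, $Z\in\Y$, and its projections are in $\Y$ as well. Lemma \ref{atoms} and the induction hypothesis now show that $Z$ is a witness in $(N,\Y)$.
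\end{proof}

\section{The limits of axiomatization}\label{limits}

We call $\phi$ an \emph{axiomatizable conclusion} if some sound system, with finite and effectively checkable derivations, derives $\phi$ from every $T$ such that $T\models\phi$. The set $\{\psi\mid\psi\models\phi\}$ is then recursively enumerable. By Theorem \ref{main}, every formula equivalent to an amenable one is an axiomatizable conclusion: add the equivalence as a rule.

We call $\phi$ \emph{countably refutable} if, whenever $\psi\not\models\phi$, there is a finite or countable countermodel. The proof of the next theorem adapts Lindstr\"om's argument \cite{Li}.

\begin{thm}\label{countable}
A countably refutable formula is an axiomatizable conclusion iff it is negatable.
\end{thm}
\begin{proof}
One direction follows from Proposition \ref{power}. For the other, let $\phi$ be countably refutable and not negatable, and let $x$ list $\Fr(\phi)$. Consider the structures $(M,X(x))$ with $X\neq\emptyset$, in the finite vocabulary of $\phi$, with functions replaced by their graphs. Call such a structure \emph{good} if $M\models_X\phi$, and \emph{bad} otherwise. Goodness is ESO but not first-order. So for each $n$ there are a bad $A_n$ and a countable good $B_n$ that are $n$-equivalent, that is, agree on sentences of quantifier rank at most $n$.

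We compute from each Turing machine $e$ an ESO sentence $\Psi_e$ that has a bad model iff $e$ halts. Since ESO translates effectively into $\I$ \cite{Ga}, this shows that $\{\psi\mid\psi\models\phi\}$ is not recursively enumerable. By Trakhtenbrot's theorem we can compute a first-order sentence $h_e$ that has a finite model iff $e$ halts.

\emph{Case 1: for all $n$, the structure $A_n$ can be chosen infinite.} Let $\Psi_e$ assert the existence of the following objects:
\begin{itemize}
\item a good structure $B$ on a subset of the universe;
\item a model of $h_e$ on a subset $H$, and a linear order on $H$ with a last element, in which every element except the least has an immediate predecessor;
\item nonempty sets $J_i$, for $i\in H$, of partial isomorphisms from the whole structure to $B$, coded by elements, such that each member of $J_i$ extends back and forth within $J_{i'}$ whenever $i'<i$.
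\end{itemize}
If $e$ halts, then $A_n\models\Psi_e$ for large $n$, by Fra\"iss\'e's theorem. If $e$ does not halt, then $H$ must be infinite and so contains an infinite descending sequence. A countable model of $\Psi_e$ is then isomorphic to $B$, and hence good. As $\phi$ is countably refutable, all models of $\Psi_e$ are good.

\emph{Case 2: for some $m$, no infinite bad structure is $m$-equivalent to a good one.} Let $\Psi_e$ say that the structure is $m$-equivalent to a good one, which is a first-order property, and that some subset carries a model of $h_e$. If $e$ does not halt, all models of $\Psi_e$ are infinite and hence good. If $e$ halts, then $A_n\models\Psi_e$ for large $n$, because $A_n\not\cong B_n$ implies $|A_n|\geq n$.
\end{proof}

Thus, up to equivalence, our system covers all axiomatizable conclusions that are countably refutable. Without the last restriction, no system does.

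\begin{thm}\label{nobest}
Let $\vdash'$ be a recursively enumerable, or even arithmetical, relation between formulas such that $\psi\vdash'\theta$ implies $\psi\models\theta$. Then there is a sentence $\phi$ with the following properties.
\begin{enumerate}
\item $\phi$ is an axiomatizable conclusion.
\item For every $\phi'\equiv\phi$ there is a first-order sentence $\psi$ with $\psi\models\phi'$ and $\psi\nvdash'\phi'$.
\end{enumerate}
\end{thm}
\begin{proof}
Add a binary symbol $\varepsilon$ to the language of arithmetic, and put $B_p=\{w\mid w\mathrel\varepsilon p\}$. Let $\Lambda$ be the conjunction of the finite theory $\mathrm{PA}^-$ and the following statement: whenever $w\in B_p$, the set $B_p\setminus\{w\}$ and all sets $(B_p\setminus\{w\})\cup\{w'\}$ are of the form $B_q$. Let $\ell_j$ say that some $B_p$ has at least $j$ elements. If $\Lambda$ and all $\ell_j$ hold, then $(B_p)$ is a cover, as we see by exchanging elements one at a time.

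For a first-order sentence $\alpha$ of arithmetic, let $\sigma_\alpha$ be
$$\Lambda\wedge\neg\alpha\ \to\ \big(R\text{ is a proper cut}\ \wedge\ \forall p\exists q\,(R\cap B_p=B_q)\big).$$
Here a proper cut is a nonempty proper initial segment closed under successor. Put $\phi_\alpha=\exists x\at{\sigma_\alpha}(x)$. In either semantics, $\phi_\alpha$ says that some available nonempty $R$ satisfies $\sigma_\alpha$.

\emph{Claim 1. If $T\models\phi_\alpha$, then $T,\ell_j\vdash\phi_\alpha$ for some $j$.}

Otherwise $T\cup\{\ell_j\mid j\in\N\}\nvdash\phi_\alpha$, since $\ell_{j+1}\vdash\ell_j$. Apply Proposition \ref{counter}. As $\phi_\alpha$ fails in $(N,\Y)$, we have $N\models\Lambda\wedge\neg\alpha$. So $(B_p)$ is a cover of $N$ defined without parameters. By item 3 of the proposition, every $R$ satisfying $\sigma_\alpha$ is in $\Y$. Hence $\phi_\alpha$ fails in $N$, contrary to $T\models\phi_\alpha$.

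\emph{Claim 2. If $\alpha$ is true in $\N$, then $\neg\ell_j\models\phi_\alpha$ for all $j$, and $\phi_\alpha$ is an axiomatizable conclusion.}

A model of $\Lambda\wedge\neg\alpha$ is nonstandard, so its standard part $R$ is a proper cut. If $\ell_j$ fails, then every $B_p$ is finite, and by $\Lambda$ all its subsets are of the form $B_q$. So $R$ satisfies $\sigma_\alpha$. Now add to our system the sound rules that infer $\phi_\alpha$ from $\neg\ell_j$, for $j\in\N$. By Claim 1 and rule 2, the new system derives $\phi_\alpha$ from every $T$ that entails it.

To finish the proof, let $K$ be the set of all $\alpha$ for which there are $\phi'$ and $j$ with
$$\neg\ell_{j+1}\vdash'\phi'\qquad\text{and}\qquad\phi',\ell_j\vdash\phi_\alpha.$$
Every $\alpha\in K$ is true in $\N$. To see this, expand $\N$ so that the $B_p$ are exactly the sets with at most $j$ elements, and interpret any other symbols arbitrarily. The expansion satisfies $\Lambda$, $\ell_j$ and $\neg\ell_{j+1}$, so by soundness it satisfies $\phi_\alpha$. Since $\N$ has no proper cut, $\alpha$ holds.

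The set $K$ is arithmetical. By Tarski's theorem there is therefore a true $\alpha\notin K$. Let $\phi=\phi_\alpha$. Item 1 holds by Claim 2. If $\phi'\equiv\phi$, then Claim 1 gives $j$ with $\phi',\ell_j\vdash\phi_\alpha$. As $\alpha\notin K$, we get $\neg\ell_{j+1}\nvdash'\phi'$. But $\neg\ell_{j+1}\models\phi'$ by Claim 2.
\end{proof}

In particular, every effectively axiomatized class of conclusions, the amenable one included, can be extended to a strictly more expressive class of the same kind.

\section{Examples and open questions}

\begin{exa}
Consider trees with order $\leq$ and a linear preorder $\preceq$ that compares levels. We assume that levels increase strictly along the tree, and that every node has exactly one predecessor on each lower level. Let $\sigma$ say that the model is such a tree and that $R$ is a chain meeting every level. Any such $R$ satisfies the amenability condition $G$ with
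$$B_p=\{w\mid w\preceq p\}\quad\text{and}\quad A_q=\{w\mid w\leq q\}.$$
So the amenable sentence $\exists y(\at G(y)\wedge\at\sigma(y))$ says that the tree has a branch through all levels, and our system derives it from every theory that entails it.

This sentence is not countably refutable. The premise that the model is a tree in which each node has successors on all higher levels implies it in countable models. A pruned Aronszajn tree is an uncountable countermodel.
\end{exa}

\begin{exa}
Formulas of inclusion logic translate into least fixed point logic \cite{GH}, and every satisfiable sentence of that logic has a countable model \cite{Fl}. Naming the witnesses of the premise by relation symbols, we see that these formulas are countably refutable. By Theorem \ref{countable}, a formula of inclusion logic is an axiomatizable conclusion exactly when it is negatable.
\end{exa}

\begin{exa}
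The derivation found in Lemma \ref{henkin} contains no independence atoms other than those of $T$ and $\phi$. So if only pure atoms $t_1\bot t_2$ occur in $T$ and in the amenable formula $\phi$, the whole derivation stays in pure independence logic. A system for the first-order consequences of this logic was asked for in \cite{Ha}.
\end{exa}

We leave two questions open.
\begin{itemize}
\item Is there a natural system for the amenable conclusions that uses no auxiliary relation or function symbols?
\item Quantification over isomorphisms of ordered fields gives a compact logic \cite{MS}. Is the system of Definition \ref{system} complete for the corresponding existential conclusions?
\end{itemize}

\end{document}
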